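# Concentration for Gaussian Toeplitz matrices from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the concentration inequality of Sanandaji, Vincent and Wakin for Gaussian Toeplitz matrices. It uses no reduction to independent chi-squares, no formula for a moment generating function and no second-order estimate of a logarithm. Integration by parts gives a one-line recursion for the moments, which yields the upper tail. The same identity yields the lower tail after one negative term is dropped. The recursion also proves their second theorem, on random sparse signals, with a smaller constant. It further gives their conjectured formula as an upper bound, up to a constant factor.

## 1. Statements

Throughout, $|\cdot|$ is the Euclidean norm and logarithms are natural. Let $L=N+M-1$, let $x\in\mathbb R^L$ be a standard Gaussian vector, and let $X$ be the $M\times N$ Toeplitz matrix $X_{ij}=x_{N+i-j}$.

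For nonzero $a\in\mathbb R^N$, the vector $Xa$ is a linear image of $x$. Its covariance matrix is
$$P(a)_{ii'}=\sum_j a_j\,a_{j+|i-i'|},$$
where $a_j=0$ for $j\notin\{1,\dots,N\}$. In particular, $\operatorname{tr}P(a)=M|a|^2$. As in [1], put
$$\rho(a)=\frac{\lambda_{\max}(P(a))}{|a|^2},\qquad \mu(a)=\frac{\operatorname{tr}(P(a)^2)}{M|a|^4}.$$

**Theorem 1.** For every nonzero $a$ and every $\varepsilon>0$,
$$\mathbb P\{|Xa|^2\ge(1+\varepsilon)M|a|^2\}\le\exp\Big(-\frac{\varepsilon^2M}{4(1+\varepsilon)\rho(a)}\Big),$$
$$\mathbb P\{|Xa|^2\le(1-\varepsilon)M|a|^2\}\le\exp\Big(-\frac{\varepsilon^2M}{4\mu(a)}\Big).$$

This contains the main result, Theorem 1 of [1], which has $0<\varepsilon<1$ and denominators $8\rho(a)$ and $8\mu(a)$.

For the second theorem, identify a vector $u$ with the polynomial $u(z)=\sum_j u_jz^{j-1}$. Let $G$ be a real orthogonal $N\times N$ matrix with columns $G_1,\dots,G_N$. Its $K$-sparse Fourier coherence $\nu_K(G)$ is given by
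$$L\,\nu_K(G)^2=\max_{z^L=1}\ \max_{|S|=K}\ \sum_{s\in S}|G_s(z)|^2 .$$

**Theorem 2.** Fix $S\subseteq\{1,\dots,N\}$ with $|S|=K$. Let $a=\sum_{s\in S}q_sG_s$, where the $q_s$ are independent $\mathcal N(0,1/K)$ variables. Then
$$\mathbb E\,\rho(a)\le \frac{L\,\nu_K(G)^2}{K}\; e\,(1+\log L).$$

This contains Theorem 2 of [1], which has $8(\log 2L+2)$ in place of $e(1+\log L)$.

## 2. Previous proofs and what is new

**The original proof.** In [1], $\mathbb E\,e^{t|Xa|^2}$ is computed as a determinant. The determinant is then estimated separately for each tail, using several logarithmic inequalities.

**The standard proof.** Theorem 1 is a statement about Gaussian quadratic forms. The simplest previous proof that I know is the standard Chernoff argument; see Laurent and Massart [2, Lemma 1], and also [3, 4, 5]. Before applying Markov's inequality, it takes four steps:

1. Diagonalize and use rotation invariance to reduce to $\sum_i\lambda_ig_i^2$ with independent standard Gaussians $g_i$.
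2. Evaluate the moment generating function as $\prod_i(1-2t\lambda_i)^{-1/2}$.
3. Estimate $-s-\frac12\log(1-2s)$ to second order, for both signs of $s$.
4. Choose $t$ within the range where the integral converges and that estimate holds.

This route gives the denominator $4(\mu+\varepsilon\rho)$ in the upper tail and $4\mu$ in the lower tail. Since $\mu\le\rho$, the constants in Theorem 1 are not new. After step 1, Maurer's inequality [6] also gives the lower tail, with denominator $6\mu$.

**Stein's method.** Proving concentration by integration by parts is an established idea; see Chatterjee [7] and Nourdin and Viens [8]. The general theorem in [8, §4] rests on a differential inequality for the moment generating function. Applied directly, it gives the upper tail of Theorem 1, but gives the lower tail only with $\rho$ in place of $\mu$. Our lower-tail argument follows that pattern, and uses the identity a second time to reach $\mu$. Moment recursions obtained by Gaussian integration by parts are also well known; see, for example, [9].

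**What is new.** The contribution is the proof, in which a single identity replaces steps 1–4.

- The upper tail uses one polynomial moment, the AM–GM inequality and $1-s\le e^{-s}$. It needs no differential inequality, and no question of convergence arises.
- The lower tail uses a bounded test function and the sign of one term.
- The moment bound used for the upper tail also proves Theorem 2. The only previous proof of that theorem I know, in [1], combines real and complex Gaussian tail bounds, a chi-square tail bound, a splitting lemma for ratios, and a tail integration with two auxiliary parameters. None of these is needed here.

The standard proof of Theorem 1 is already short, so the saving there is in ingredients and computation. For Theorem 2 there is also a large saving in length. I have not found the improved bound in Theorem 2, or Corollary 3 below, in the literature.

## 3. Proof of Theorem 1

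Let $y=Ax$, where $A$ is any real matrix and $x$ is a standard Gaussian vector. Write
$$P=AA^{\mathsf T},\qquad m=\operatorname{tr}P,\qquad v=\operatorname{tr}(P^2),\qquad \lambda=\lambda_{\max}(P),$$
$$Q=|y|^2,\qquad R=\langle y,Py\rangle\le\lambda Q .$$

**The identity.** Integration by parts gives $\mathbb E[x_lF(x)]=\mathbb E[\partial_lF(x)]$ whenever $F$ is smooth and $F,\nabla F$ grow at most polynomially. By the chain rule,
$$\mathbb E[y_ih(y)]=\sum_jP_{ij}\,\mathbb E[\partial_jh(y)].$$
Take $h=y_if(Q)$, and then $h=(Py)_if(Q)$, and sum over $i$:
$$\mathbb E[Qf(Q)]=m\,\mathbb E f(Q)+2\,\mathbb E[Rf'(Q)],\tag{1}$$
$$\mathbb E[Rf(Q)]=v\,\mathbb E f(Q)+2\,\mathbb E[|Py|^2f'(Q)].\tag{2}$$
Below, $f$ is a power or a decreasing exponential on $[0,\infty)$, so the growth condition holds.

**Upper tail.** For $f(q)=q^j$ with $j=0,1,2,\dots$, identity (1) and $R\le\lambda Q$ give
$$\mathbb E\,Q^{j+1}\le(m+2j\lambda)\,\mathbb E\,Q^j.$$
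Hence, by AM–GM, for every integer $k\ge1$,
$$\mathbb E\,Q^k\le\prod_{j=0}^{k-1}(m+2j\lambda)\le\big(m+(k-1)\lambda\big)^k.\tag{3}$$
Now assume $P\neq0$ and take $k=\lceil\varepsilon m/(2\lambda)\rceil$, so that $(k-1)\lambda\le\varepsilon m/2$. By Markov's inequality,
$$\mathbb P\{Q\ge(1+\varepsilon)m\}\le\Big(\frac{1+\varepsilon/2}{1+\varepsilon}\Big)^k=\Big(1-\frac{\varepsilon}{2(1+\varepsilon)}\Big)^k\le\exp\Big(-\frac{\varepsilon^2m}{4(1+\varepsilon)\lambda}\Big).$$

**Lower tail.** For $t\ge0$, let $f(q)=e^{t(m-q)}$ and $\psi(t)=\mathbb E f(Q)$. Since $f(Q)\le e^{tm}$, we may differentiate under the expectation. Use (1), and then (2), whose last term is nonpositive:
$$\psi'(t)=\mathbb E[(m-Q)f(Q)]=2t\,\mathbb E[Rf(Q)]\le2tv\,\psi(t).$$
As $\psi(0)=1$, this gives $\psi(t)\le e^{vt^2}$. By Markov's inequality with $t=\varepsilon m/(2v)$,
$$\mathbb P\{Q\le(1-\varepsilon)m\}\le e^{vt^2-t\varepsilon m}=\exp\Big(-\frac{\varepsilon^2m^2}{4v}\Big).$$

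For $y=Xa$ we have $m=M|a|^2$, $m/\lambda=M/\rho(a)$ and $m^2/v=M/\mu(a)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

For $u\in\mathbb R^M$, the number $\langle u,P(a)u\rangle$ is the sum of the squared coefficients of $a(z)u(z)$. This polynomial has degree less than $L$, so Parseval's identity gives
$$\langle u,P(a)u\rangle=\frac1L\sum_{z^L=1}|a(z)|^2|u(z)|^2\le|u|^2\max_{z^L=1}|a(z)|^2.$$
Therefore
$$\rho(a)\le\rho_c(a):=\max_{z^L=1}\frac{|a(z)|^2}{|a|^2}.$$
This is the circulant bound of [1], obtained there by interlacing. We now combine (3) with two standard devices: polar decomposition of a Gaussian vector, and bounding a maximum by a sum of powers.

Put $B=L\,\nu_K(G)^2$. Since $\rho_c$ is scale invariant, we may take $a=\sum_{s\in S}g_sG_s$ with $g$ a standard Gaussian vector in $\mathbb R^S$. Then $|a|=|g|$.

For each $L$-th root of unity $z$, the value $a(z)=\sum_{s\in S} g_sG_s(z)$ is a linear image of $g$ in $\mathbb C=\mathbb R^2$. Its parameters satisfy $\lambda\le m=\sum_{s\in S}|G_s(z)|^2\le B$. So (3) gives $\mathbb E|a(z)|^{2k}\le(kB)^k$.

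The variable $\rho_c(a)$ depends only on $g/|g|$, which is independent of $|g|$. Hence
$$\mathbb E[\rho_c(a)^k]\;\mathbb E|g|^{2k}=\mathbb E\max_{z^L=1}|a(z)|^{2k}\le\sum_{z^L=1}\mathbb E|a(z)|^{2k}.\tag{4}$$
By Jensen's inequality, the left side is at least $(K\,\mathbb E\rho_c(a))^k$. The right side is at most $L(kB)^k$. Thus
$$\mathbb E\rho_c(a)\le L^{1/k}\,kB/K.$$
Take $k=1+\lfloor\log L\rfloor$, so that $L^{1/k}\le e$. ∎

## 5. A by-product: the conjectured dependence on sparsity

This section is not needed for Theorems 1 and 2. For $G=I$, Conjecture 1 of [1] proposes, on numerical evidence, that
$$\mathbb E\rho_c(a)\sim\frac{K}{c_1K+1-c_1},\qquad c_1=\frac1{c\log L},$$
for some constant $c$. The plots there use $c=1$. An expression of exactly this form appears if we keep the product in (3).

**Corollary 3.** In the setting of Theorem 2, with $c_1=1/(1+\log L)$,
$$\mathbb E\rho(a)\le\mathbb E\rho_c(a)\le e\,\frac{L\,\nu_K(G)^2}{c_1K+1-c_1}.$$
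When $G=I$, the numerator $L\,\nu_K(G)^2$ equals $K$.

*Proof.* By (3), $\mathbb E|a(z)|^{2k}\le B^k\prod_{j=0}^{k-1}(1+2j)$. For $P=I_K$ the moment recursion is an equality, so $\mathbb E|g|^{2k}=\prod_{j=0}^{k-1}(K+2j)$. Now (4) gives
$$\big(\mathbb E\rho_c(a)\big)^k\le LB^k\prod_{j=0}^{k-1}\frac{1+2j}{K+2j}\le LB^k\Big(\frac{k}{K+k-1}\Big)^k.$$
The last step uses AM–GM and the concavity of $s\mapsto(1+s)/(K+s)$ on $[0,\infty)$. Take $k=1+\lfloor\log L\rfloor$. Then $L^{1/k}\le e$ and $k\le1/c_1$. Since $k/(K+k-1)$ is nondecreasing in $k$, it is at most $1/(c_1K+1-c_1)$. ∎

**Remark.** No matching lower bound holds for all supports. Take $G=I$ and $S=\{1,\dots,K\}$. Then $T(\theta)=|a(e^{i\theta})|^2$ is a nonnegative trigonometric polynomial of degree less than $K$, so Bernstein's inequality gives $\max|T'|\le K\max T$.

Every $\theta$ lies within $\pi/(7K)$ of a grid of $7K$ equally spaced points. As $\pi/7<1/2$, the maximum of $T$ is at most twice its maximum on that grid. The argument of Section 4, applied to the grid, yields
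$$\mathbb E\rho_c(a)\le2e\,\big(1+\log (7K)\big)\qquad\text{for every }L.$$
The conjectured expression, by contrast, tends to $K$ as $L\to\infty$. The experiments in [1] use random supports, and we make no claim about a lower bound in that model.

## References

[1] B. M. Sanandaji, T. L. Vincent and M. B. Wakin, *Concentration of measure inequalities for Toeplitz matrices with applications*, arXiv:1112.1968.

[2] B. Laurent and P. Massart, *Adaptive estimation of a quadratic functional by model selection*, Ann. Statist. 28 (2000), 1302–1338.

[3] D. Hsu, S. M. Kakade and T. Zhang, *A tail inequality for quadratic forms of subgaussian random vectors*, Electron. Commun. Probab. 17 (2012), no. 52.

[4] M. J. Wainwright, *High-Dimensional Statistics*, Cambridge University Press, 2019, Chapter 2.

[5] K. Moshksar, *On the absolute constant in Hanson–Wright inequality*, arXiv:2111.00557.

[6] A. Maurer, *A bound on the deviation probability for sums of non-negative random variables*, J. Inequal. Pure Appl. Math. 4 (2003), no. 1, Article 15.

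[7] S. Chatterjee, *Stein's method for concentration inequalities*, Probab. Theory Related Fields 138 (2007), 305–321.

[8] I. Nourdin and F. G. Viens, *Density estimates and concentration inequalities with Malliavin calculus*, arXiv:0808.2088.

[9] J. A. Tropp, *Second-order matrix concentration inequalities*, arXiv:1504.05919.
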